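\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
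\newcommand{\Pcv}{\mathcal{P}(\vec{\lambda})}
\newcommand{\Wm}{\mathcal{W}^{\min}}
\newcommand{\Ppic}{\mathcal{P}ic}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\renewcommand{\setminus}{\smallsetminus}

\title[Height moduli via fractional base divisors]
{Height moduli on cyclotomic stacks \\ via fractional base divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bejleri, Park and Satriano showed that the points of fixed height on a proper
polarized cyclotomic stack over a function field are parametrized by a finite type
stack, stratified by moduli of twisted maps. We give a short proof. A weighted
linear series has a base divisor with rational coefficients, and a twisted map is a
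series whose base divisor has been prescribed by linear vanishing conditions.
Twisted maps therefore form an open substack of a projective incidence
correspondence, and the stratification follows by comparing degrees. The argument
treats all targets and all characteristics at once, and it shows where the original
statement needs care in small characteristic. We also recover the exact count of
elliptic curves over $\bF_q(t)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many counting problems over a function field become geometric once each object is
given a preferred integral model. A familiar example is the minimal Weierstrass
equation $y^2=x^3+a_4x+a_6$ of an elliptic curve. Its degree is the height of the
curve, and additive reduction is detected by the fraction
$\min\{\nu(a_4)/4,\nu(a_6)/6\}\in[0,1)$. In \cite{BPS}, Bejleri, Park and Satriano
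extended this picture to the cyclotomic stacks of Abramovich--Hassett \cite{AH},
with the stacky height of Ellenberg--Satriano--Zureick-Brown \cite{ESZB}.

Throughout, $k$ is a perfect field of characteristic $p\ge0$, and $C/k$ is a smooth
projective geometrically connected curve with function field $K$. We write
$\cH^\Gamma_d$ for the stack of twisted maps from $C$ of degree $d$ with local
conditions $\Gamma=(a_1/r_1,\dots,a_l/r_l)$, and $S_\Gamma$ for the group of
permutations preserving $\Gamma$ (Definition \ref{def:twisted}). Our goal is a
short proof of the Main Theorem of \cite{BPS}.

\begin{thm}[cf.\ {\cite[Thm.~1.2]{BPS}}]\label{thm:main}
Let $(\cX,\cL)$ be a proper polarized cyclotomic stack over $k$ and let
$n\in\bQ_{\ge0}$.
\begin{enumerate}
\item There is a separated cyclotomic stack $\cM_n$ of finite type over $k$, with
quasi-projective coarse space, and a canonical equivalence of groupoids
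\[
\cM_n(k)\simeq\{P\in\cX(K)\mid\height_\cL(P)=n\}.
\]
If $\cX$ is Deligne--Mumford, then so is $\cM_n$.
\item There is a finite locally closed stratification
\[
\bigsqcup_{\Gamma,d}\cH^\Gamma_d/S_\Gamma\longrightarrow\cM_n,
\]
indexed by the admissible $\Gamma$, up to order, and the $d\ge0$ with
$n=d+\sum a_i/r_i$.
\item If $P$ comes from a $k$-point of $\cH^\Gamma_d/S_\Gamma$, then
$\height^{st}_\cL(P)=d$, and the $i$-th marked point $x_i\in C(\bar k)$ contributes
$a_i/r_i$ to the height. That is, $\delta_x(P)=\sum_{x_i\mapsto x}a_i/r_i$ for
each closed point $x\in C$.
\end{enumerate}
\end{thm}

In \cite{BPS} the Deligne--Mumford property is stated with no condition on $\cX$,
although the proof passes through \cite[Thm.~3.3]{BPS}, where the weights are prime
to $p$. The condition in (1) is necessary (Example \ref{ex:DM}).

To describe the stack, fix a closed embedding
$\cX\subset\Pcv=\cP(\lambda_0,\dots,\lambda_N)$ with $\cL=\cO(1)|_\cX$, cut out by
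a weighted homogeneous ideal $I$ (Section \ref{sec:cyc}).

\begin{defn}\label{def:series}
A \emph{series} on a $k$-stack is a pair $(L,s)$, where $L$ is a line bundle and
$s=(s_0,\dots,s_N)$ consists of sections $s_j$ of $L^{\lambda_j}$ with $F(s)=0$ for
all homogeneous $F\in I$. On a smooth connected curve over a field, the \emph{base
divisor} of a series with $s\neq0$ is the effective $\bQ$-divisor
\[
\Bs(s)=\min_{j\,:\,s_j\ne0}\ \frac{\dv(s_j)}{\lambda_j},
\]
the minimum being taken coefficientwise. A series on $C_T=C\times T$ is
\emph{minimal} if on each geometric fiber $s\ne0$ and $\lfloor\Bs(s)\rfloor=0$. Let
$\Wm_n$ be the stack whose $T$-points are the minimal series on $C_T$ with $L$ of
degree $n$ on the fibers.
\end{defn}

For $\cX=\Pcv$ this is the height moduli stack of \cite{BPS}. In general their
stack is the reduction of $\Wm_n$. We deduce Theorem \ref{thm:main} from the
following more precise statement.

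\begin{thm}\label{thm:precise}
The stack $\Wm_n$ has all the properties in Theorem \ref{thm:main}(1). It is
partitioned into finitely many locally closed substacks $\cW_n^\Gamma$, indexed as
in Theorem \ref{thm:main}(2), and there are canonical representable finite
universal homeomorphisms
\[
\rho_\Gamma\colon\cH^\Gamma_d/S_\Gamma\longrightarrow\cW^\Gamma_n .
\]
Each $\rho_\Gamma$ is an equivalence on $k$-points, and Theorem \ref{thm:main}(3)
holds. If $\cX$ is Deligne--Mumford and every $a_i$ is nonzero in $k$, then
$\rho_\Gamma$ is an isomorphism.
\end{thm}

In particular, if $p=0$ or $p$ exceeds the orders of the stabilizers of $\cX$, then
Theorem \ref{thm:main} holds with $\cM_n=\Wm_n$. In the remaining characteristics
it holds with $\cM_n=\Wm_n$ if strata are taken up to universal homeomorphism. More
cannot be asked of this stack: already for $\overline{\cM}_{1,1}$ in characteristic
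$5$, one of the maps $\rho_\Gamma$ is not an immersion (Example \ref{ex:five}). To
get immersions in such cases, one takes for $\cM_n$ the disjoint union of the
sources of the $\rho_\Gamma$.

The proof rests on one computation (Proposition \ref{prop:round}). Over any base, a
twisted map with local conditions $\alpha_i=a_i/r_i$ at points $x_i$ is a series
such that $s_j$ vanishes along $\sum_i\lceil\lambda_j\alpha_i\rceil x_i$, subject
to an open condition. Over $k$ this produces the tuning stack of a rational point
and computes its height. In families it constructs $\cH^\Gamma_d$. The vanishing
condition still makes sense when the $x_i$ collide, so it defines a stack
projective over $\Wm_n$, and properness gives the stratification.

For completeness we also derive the enumeration which motivated \cite{BPS}. Let
$\cN(B)$ be the number of isomorphism classes of elliptic curves over $\bF_q(t)$
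whose minimal discriminant satisfies $q^{\deg\Delta}\le B$. Let $\cN^w(B)$ be the
same count with weights $1/|\mathrm{Aut}|$. Put $\eta_r=1$ if $r\mid q-1$, and
$\eta_r=0$ otherwise.

\begin{thm}[cf.\ {\cite[Thm.~1.1]{BPS}}]\label{thm:count}
If $\gcd(q,6)=1$ and $B=q^{12m}$ for an integer $m\ge1$, then
\begin{align*}
\cN^w(B)&=\frac{q^9-1}{q^8-q^7}\,B^{5/6}-B^{1/6},\\
\cN(B)&=2\,\cN^w(B)+4\eta_6\Big(\frac{q^5-1}{q^5-q^4}\,B^{1/2}+1\Big)
+2\eta_4\Big(\frac{q^3-1}{q^3-q^2}\,B^{1/3}+1\Big).
\end{align*}
\end{thm}

\subsection{Relation to other work}
The use of minimal series, and the substitution \eqref{eq:subst} relating them to
twisted maps, are due to \cite{BPS}. The proof in \cite[\S\S2--5]{BPS} builds
$\cH^\Gamma_d$ from Hom-stacks and glues the tuning stack from strictly henselian
pieces. It deduces uniqueness of minimal series from the universal property of
tuning stacks. It then stratifies by flattening the base scheme of suitable powers
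of the $s_j$, compares these strata with $\cH^\Gamma_d$, and passes from $\Pcv$ to
$\cX$ by constructibility and specialization. None of these steps is needed here,
and no result of \cite{BPS} is used.

The description of graded data by rounding multiples of a $\bQ$-divisor goes back
to Demazure \cite{Dem}. Lemma \ref{lem:root} is essentially due to Cadman
\cite{Cad}, who used it to compare twisted maps to root stacks with tangency
conditions. Nonzero series are quasimaps to $\cX$, cf.\ \cite{CCK}. The rounding
formula for heights on $\Pcv$ appears in \cite[\S3.3]{ESZB}. Over finite fields,
the bijection in Lemma \ref{lem:lattice} is used by Phillips \cite{Phi}.

Aytekin \cite[\S4]{Ayt} takes the Main Theorem of \cite{BPS} as an input and
studies the \emph{integral} part of $\Bs(s)$ by an incidence correspondence over
$\Sym^eC$. He obtains openness of the minimal locus as we do in Proposition
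\ref{prop:stack}, and he describes its complement up to universal homeomorphism.
Section \ref{sec:strata} is the analogue for the \emph{fractional} part, which is
the part that carries the twisted maps. The inversion in Section \ref{sec:count} is
standard, see \cite{dJ,Phi,BPS}, and we claim no novelty for it.

\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes definitions and recalls the foundational results we
use. In Section \ref{sec:corr} we identify twisted maps and rational points with
series. In Section \ref{sec:stack} we establish the geometric properties of
$\Wm_n$. Theorems \ref{thm:main} and \ref{thm:precise} are proved in Section
\ref{sec:strata}, and Theorem \ref{thm:count} in Section \ref{sec:count}.

\section{Cyclotomic stacks, heights and twisted maps}\label{sec:prelim}

In this section we recall the objects in Theorem \ref{thm:main}.

\subsection{Cyclotomic stacks}\label{sec:cyc}
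A separated finite type algebraic stack $\cX$ over $k$ is \emph{cyclotomic} if each
geometric stabilizer is some $\mu_r$. A line bundle $\cL$ is \emph{polarizing} if
the stabilizers act faithfully on its fibers and a positive power of $\cL$ descends
to an ample bundle on the coarse space. If $\cX$ is proper, there is then a closed
embedding $\cX\subset\Pcv$ with $\cL=\cO(1)|_\cX$ \cite[Cor.~2.4.4]{AH}. By
\cite[\S\S2.1--2.2]{AH}, a morphism $f$ to $\cX$ is the same as a series $(L,s)$
whose sections have no common zero, and $L=f^*\cL$. The stabilizer of a point $s$
is $\mu_g$ with $g=\gcd\{\lambda_j: s_j\ne0\}$.

\subsection{Heights}
A \emph{tuning stack} for $P\in\cX(K)$ is a normal algebraic stack $\cC$ with
finite diagonal, together with a birational coarse space map $\pi\colon\cC\to C$
and an extension $f\colon\cC\to\cX$ of $P$. Following \cite[\S2]{ESZB}, set
\[
\height_\cL(P)=-\deg\pi_*f^*\cL^\vee,\qquad \height^{st}_\cL(P)=\deg f^*\cL .
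\]
The \emph{local contribution} $\delta_x(P)$ is the degree of the part over $x$ of
the cokernel of $\pi^*\pi_*f^*\cL^\vee\to f^*\cL^\vee$. These numbers do not depend
on the tuning stack \cite[\S\S2.2--2.3]{ESZB}. They can be computed in the smooth
stack $\Pcv$, so we need not assume that $\cX$ is normal.

\subsection{Twisted maps}\label{sec:twisted}
Let $T$ be a $k$-scheme and let $D_1,\dots,D_l\subset C_T$ be disjoint effective
Cartier divisors, \'etale over $T$. Let $\alpha_i=a_i/r_i\in(0,1)$ be fractions in
lowest terms. Let $\pi\colon\cC\to C_T$ be the stack obtained by taking an $r_i$-th
root of each $D_i$, so that $\pi^*D_i=r_i\Sigma_i$, and put
\[
E=\sum_i a_i\Sigma_i .
\]
The map $\pi$ is a proper coarse space map and an isomorphism away from the $D_i$.
Over a small open set $\Spec R$ on which $D_i=\{z=0\}$, the stack $\cC$ is
\begin{equation}\label{eq:chart}
[\Spec R'/\mu_{r_i}],\qquad R'=R[u]/(u^{r_i}-z),\qquad \Sigma_i=\{u=0\}.
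\end{equation}
Quasi-coherent sheaves on this chart are $\bZ/r_i$-graded $R'$-modules, where
$\deg u=1$, and $\pi_*$ takes the part of degree zero. This holds in every
characteristic.

\begin{lem}\label{lem:root}
\begin{enumerate}
\item For $m\in\bZ$ we have
$\pi_*\cO(-mE)=\cO(-\sum_i\lceil m\alpha_i\rceil D_i)$.
\item The functor $\pi^*$ is an equivalence from line bundles on $C_T$ to line
bundles on $\cC$ on whose fibers all stabilizers act trivially.
\end{enumerate}
\end{lem}

\begin{proof}
The degree zero part of $u^{ma_i}R'$ is $z^{\lceil ma_i/r_i\rceil}R$, which proves
(1). The case $m=0$ shows that $\pi^*$ is fully faithful. Suppose the stabilizer at
a point of $\Sigma_i$ acts trivially on the fiber of a graded invertible
$R'$-module. Then that fiber is generated by an element of degree zero. By
Nakayama's lemma this element generates the module nearby. So the bundle is a
pullback locally on $C_T$, and hence globally by full faithfulness.
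\end{proof}

We say that $f\colon\cC\to\cX$ has \emph{type} $\sum\alpha_iD_i$ if all stabilizers
act trivially on the fibers of $(f^*\cL)(E)$. Since $\gcd(a_i,r_i)=1$, they then
act faithfully on the fibers of $f^*\cL$. So $f$ is injective on stabilizers, that
is, representable.

\begin{defn}\label{def:twisted}
Let $\Gamma=(\alpha_1,\dots,\alpha_l)$ with $l\ge0$. A $T$-point of $\cH^\Gamma_d$
consists of disjoint sections $x_1,\dots,x_l$ of $C_T\to T$ and a morphism
$f\colon\cC\to\cX$ of type $\sum\alpha_ix_i$ such that $f^*\cL$ has degree $d$ on
the fibers. The group $S_\Gamma\subset S_l$ of permutations preserving $\Gamma$
acts by relabeling the sections. We call $\Gamma$ \emph{admissible} if each $r_i$
divides the least $M>0$ such that $\cL^M$ descends to the coarse space of $\cX$.
\end{defn}

As in \cite[\S2.3]{BPS}, we have identified families of smooth twisted curves with
root stacks along their markings. Our $a_i/r_i$ is their pair $\{r_i,a_i\}$, with
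the sign convention of \cite[\S5.1]{BPS}. If $\cH^\Gamma_d\ne\varnothing$, then
$\Gamma$ is admissible. Indeed, $\mu_{r_i}$ acts trivially on the fiber of
$f^*\cL^M$, so $r_i\mid a_iM$.

\section{Correspondence between base divisors and twisted maps}\label{sec:corr}

In this section we express twisted maps, rational points and heights in terms of
series. We begin with the main computation, in the notation of Section
\ref{sec:twisted}.

\begin{prop}\label{prop:round}
The groupoid of morphisms $f\colon\cC\to\cX$ of type $\sum\alpha_iD_i$ is
equivalent, compatibly with base change in $T$, to the groupoid of series $(L,s)$
on $C_T$ such that
\begin{enumerate}[(a)]
\item each $s_j$ vanishes on the divisor $\sum_i\lceil\lambda_j\alpha_i\rceil D_i$;
\item on each geometric fiber, $s\ne0$ and $\Bs(s)=\sum_i\alpha_iD_i$.
\end{enumerate}
Under this equivalence $f^*\cL=\pi^*L(-E)$, and $f$ is given by $(L,s)$ away from
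the $D_i$. For a series satisfying (a), condition (b) is open on $T$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:root}(2), to give $f$ is to give a line bundle $L$ on $C_T$ and a
series $(\pi^*L(-E),\tau)$ on $\cC$ without common zeros. Let $e$ be the canonical
section of $\cO(E)$. By Lemma \ref{lem:root}(1) and the projection formula, the
equations
\begin{equation}\label{eq:subst}
\pi^*s_j=e^{\lambda_j}\tau_j
\end{equation}
give a bijection between sections $\tau_j$ of $(\pi^*L(-E))^{\lambda_j}$ and
sections $s_j$ of $L^{\lambda_j}$ satisfying (a). They are preserved by base
change. For homogeneous $F$ we have $\pi^*F(s)=e^{\deg F}F(\tau)$. Since $e$ is a
nonzerodivisor, $F(s)=0$ if and only if $F(\tau)=0$.

Now consider a point $x$ of a geometric fiber, and let $\nu_x$ be the order of
vanishing at $x$. If $x\in D_i$, then in the chart \eqref{eq:chart} the section
$\tau_j$ vanishes to order $r_i(\nu_x(s_j)-\lambda_j\alpha_i)\ge0$. So some
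$\tau_j$ is nonzero over $x$ exactly when $\min_j\nu_x(s_j)/\lambda_j=\alpha_i$. If
$x$ lies on no $D_i$, then some $\tau_j$ is nonzero at $x$ exactly when this
minimum is $0$. Thus (b) says that the $\tau_j$ have no common zero. This is an
open condition on $T$ because $\cC\to T$ is proper.
\end{proof}

A nonzero series on $C$ restricts at the generic point to an object $P$ of
$\cX(K)$. Since $k$ is perfect, closed points of $C$ are \'etale over $k$. Hence
the coefficients of $\Bs(s)$ do not change on passing to $\bar k$, and minimality
can be tested on $C$.

\begin{lem}\label{lem:lattice}
The functor $(L,s)\mapsto(P,\lfloor\Bs(s)\rfloor)$ is an equivalence from nonzero
series on $C$ to pairs consisting of an object of $\cX(K)$ and an effective divisor
on $C$. In particular, minimal series on $C$ are equivalent to $\cX(K)$. If
$L^{\min}$ is the line bundle of the minimal series of $P$, then
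$L=L^{\min}(\lfloor\Bs(s)\rfloor)$.
\end{lem}

\begin{proof}
Represent $P$ by $(f_0,\dots,f_N)\in K^{N+1}\setminus0$ and put
$A=-\min_{f_j\neq0}\dv(f_j)/\lambda_j$. A line bundle on $C$ with generic fiber $K$
is uniquely isomorphic to $\cO(D)\subset K$ for a unique divisor $D$. The $f_j$ are
sections of $\cO(\lambda_jD)$ exactly when $D\ge A$, that is, when
$D\ge\lceil A\rceil$. In that case they satisfy the equations in $I$ on all of $C$,
and $\Bs(s)=D-A$. So the extensions of $P$ to a series are classified, up to unique
isomorphism, by the arbitrary effective divisor
$D-\lceil A\rceil=\lfloor\Bs(s)\rfloor$.
\end{proof}

\begin{cor}\label{cor:height}
Let $(L,s)$ be the minimal series of $P\in\cX(K)$ and write
$\Bs(s)=\sum_x\alpha_x\,x$. Then
\[
\height_\cL(P)=\deg L,\qquad \height_\cL^{st}(P)=\deg L-\deg\Bs(s),\qquad
\delta_x(P)=\alpha_x[k(x):k].
\]
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:round} with $T=\Spec k$, taking for the $D_i$ the
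points with $\alpha_x\ne0$. Condition (b) holds by construction. Condition (a)
holds because $\nu_x(s_j)\ge\lambda_j\alpha_x$ and orders of vanishing are
integers. We obtain an extension $f\colon\cC\to\cX$ of $P$. By \eqref{eq:chart} the
stack $\cC$ is regular with finite diagonal, so it is a tuning stack. We have
$f^*\cL^\vee=\pi^*L^\vee(E)$, and Lemma \ref{lem:root}(1) with $m=-1$ gives
$\pi_*f^*\cL^\vee=L^\vee$. The cokernel defining $\delta_x$ is therefore a line
bundle on $E=\pi^*\Bs(s)$. The three formulas follow.
\end{proof}

\section{Moduli of minimal series}\label{sec:stack}

In this section we realize $\Wm_n$, after a finite extension of $k$, as an open
substack of a stacky $\Proj$. We use two standard facts.

First, the Picard stack $\Ppic^n(C)$ is a $\bG_m$-gerbe over the projective variety
$J=\Pic^n(C)$. If $C(k)\neq\varnothing$, a Poincar\'e bundle identifies it with
$[J/\bG_m]$ for the trivial action \cite[Ch.~8--9]{BLR}.

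Second, let $Y$ be flat and projective over a Noetherian scheme $T$, and let $G$ be
a line bundle on $Y$. Then $T'\mapsto H^0(Y_{T'},G_{T'})$ is represented by
$\Spec_T\Sym\cQ$ for a coherent sheaf $\cQ$ \cite[7.7.6]{EGA}. In particular, the
vanishing of a given section of $G$ is represented by a closed subscheme of $T$.

\begin{prop}\label{prop:stack}
The stack $\Wm_n$ is separated, cyclotomic and of finite type over $k$, with
quasi-projective coarse space. It is Deligne--Mumford if $\cX$ is.
\end{prop}

\begin{proof}
We may assume $n\in\bZ$, since otherwise $\Wm_n$ is empty. By the second fact, the
stack $\cW_n$ of all series of degree $n$, with $s=0$ allowed, is affine and of
finite type over $\Ppic^n(C)$. The triples $(L,s,x)$ such that each $s_j$ vanishes
on the divisor $\lambda_jx$ form a closed substack of $\cW_n\times C$. Its image in
$\cW_n$ is closed and is the non-minimal locus. Hence $\Wm_n$ is open in $\cW_n$.

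The stabilizer of a geometric point $(L,s)$ of $\Wm_n$ is $\mu_g$ with
$g=\gcd\{\lambda_j:s_j\ne0\}$. This is also the stabilizer of $s(x)\in\cX$ for a
general point $x$ of the curve. So $\Wm_n$ is Deligne--Mumford if $\cX$ is.

Suppose $C(k)\ne\varnothing$. Then $\cW_n=[\Spec_J\cA/\bG_m]$, where $\cA$ is a
graded quotient of $\Sym(\cQ_0\oplus\dots\oplus\cQ_N)$ and $\cQ_j$ is a coherent
sheaf placed in degree $\lambda_j>0$. Locally on $J$, generators of the $\cQ_j$
embed the open substack $\{s\ne0\}$ as a closed substack of a weighted projective
stack over the base. So $\{s\ne0\}$ is proper with finite diagonal, and its coarse
space is the projective $k$-scheme $\Proj_J\cA$. The assertions follow for its open
substack $\Wm_n$.

In general, choose a finite Galois extension $k'/k$ with $C(k')\ne\varnothing$.
Finiteness of the diagonal descends from $k'$. So $\Wm_n$ is separated and has a
coarse space $W$, whose formation commutes with flat base change \cite{KM}. Then
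$W=W_{k'}/\mathrm{Gal}(k'/k)$ is the quotient of a quasi-projective $k$-scheme by a
finite group, and is quasi-projective.
\end{proof}

\section{Stratifying height moduli by twisted maps}\label{sec:strata}

In this section we prove Theorems \ref{thm:main} and \ref{thm:precise}.

\subsection{The incidence correspondence}
Fix $\Gamma=(\alpha_1,\dots,\alpha_l)$ and put $d=n-\sum\alpha_i$. Let $\beta$ run
over the distinct entries of $\Gamma$, and let $m_\beta$ be the number of times
$\beta$ occurs. The projective variety
\[
Q=\prod_\beta\Sym^{m_\beta}C
\]
parametrizes tuples $D=(D_\beta)$ of effective divisors. Let $U\subset Q$ be the
open set where $\sum D_\beta$ is \'etale. The space $\Conf_l(C)$ of $l$ ordered
distinct points is an $S_\Gamma$-torsor over $U$, via
$D_\beta=\sum_{\alpha_i=\beta}x_i$. Define a closed substack of $\Wm_n\times Q$ by
\[
\cZ=\Big\{(L,s,D)\ \Big|\ \text{each }s_j\text{ vanishes on }
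\textstyle\sum_\beta\lceil\lambda_j\beta\rceil D_\beta\Big\}.
\]
The projection $\rho\colon\cZ\to\Wm_n$ is representable and projective. Let
$\cZ^\circ\subset\cZ$ be the locus where $D\in U$ and $\Bs(s)=\sum\beta D_\beta$.
It is open by Proposition \ref{prop:round}.

Condition (b) of that proposition implies minimality, and the formula
$f^*\cL=\pi^*L(-E)$ shows that $\deg f^*\cL=d$ exactly when $\deg L=n$. The
proposition therefore says that $\cH^\Gamma_d=\cZ^\circ\times_U\Conf_l(C)$, with
$S_\Gamma$ acting on the second factor. In particular $\cH^\Gamma_d$ is algebraic,
and
\begin{equation}\label{eq:H}
\cH^\Gamma_d/S_\Gamma=\cZ^\circ .
\end{equation}

\begin{lem}\label{lem:fiber}
A geometric fiber of $\rho$ which meets $\cZ^\circ$ has only one point. It is
reduced if $\cX$ is Deligne--Mumford and every $a_i$ is nonzero in $k$.
\end{lem}

\begin{proof}
Let $(L,s,D)\in\cZ^\circ$ and $(L,s,D')\in\cZ$ be points over an algebraically
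closed field $\Omega$. The vanishing condition for $D'$ gives
\[
\sum\beta D'_\beta\le\Bs(s)=\sum\beta D_\beta .
\]
Both sides have degree $\sum\alpha_i$, so they are equal. Then $\sum D'_\beta$ has
degree $l$ and has $l$ distinct points in its support, so it is reduced. Comparing
coefficients gives $D'=D$.

For the second assertion we show that the fiber has no nonzero tangent vector. Such
a vector keeps $s$ fixed and moves each point $x_i$ to $\{z=c_i\epsilon\}$, where
$z$ is a local coordinate at $x_i$, $c_i\in\Omega$ and $\epsilon^2=0$. By the proof
of Proposition \ref{prop:round}, the nonzero coordinates of the point
$f(\Sigma_i)\in\cX$ are those with $\nu_{x_i}(s_j)=\lambda_j\alpha_i$. Since the
stabilizer of this point is \'etale, $\lambda_j$ is nonzero in $k$ for one such
$j$. The integer $m=\lambda_j\alpha_i=\nu_{x_i}(s_j)$ divides $\lambda_ja_i$, so it
is also nonzero in $k$. Put $w=z-c_i\epsilon$. The vanishing condition on $s_j$
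says that $w^m$ divides
\[
z^m=w^m+mc_i\epsilon\,w^{m-1}.
\]
Hence $c_i=0$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
The first assertion is Proposition \ref{prop:stack} together with Lemma
\ref{lem:lattice} and Corollary \ref{cor:height}.

Since $\rho$ is proper, $\cV=\Wm_n\setminus\rho(\cZ\setminus\cZ^\circ)$ is open. By
Lemma \ref{lem:fiber} we have $\rho^{-1}(\cV)=\cZ^\circ$. Thus $\cZ^\circ\to\cV$ is
projective with at most one point in each geometric fiber, so it is finite and
universally injective. Let $\cW_n^\Gamma$ be its scheme-theoretic image, a closed
substack of $\cV$. By \eqref{eq:H} we obtain the finite universal homeomorphism
$\rho_\Gamma$. Under the last hypothesis of the theorem, Lemma \ref{lem:fiber}
shows that the fibers of $\cZ^\circ\to\cV$ have length at most one. This map is
then a closed immersion by Nakayama's lemma, so $\rho_\Gamma$ is an isomorphism.

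Over a field, condition (b) of Proposition \ref{prop:round} implies (a). So a
geometric point $(L,s)$ of $\Wm_n$ lies in $\cW^\Gamma_n$ exactly when $\Gamma$
lists the nonzero coefficients of $\Bs(s)$. Hence the $\cW^\Gamma_n$, for $\Gamma$
up to order, partition $\Wm_n$. If $s_j\ne0$, then
$\deg\Bs(s)\le\deg\dv(s_j)/\lambda_j=n$, so $d\ge0$ on every nonempty stratum. Only
admissible $\Gamma$ occur, by Section \ref{sec:twisted}. There are finitely many of
these with $\sum\alpha_i\le n$, since $\alpha_i\in\frac1M\bZ_{>0}$.

Finally, let $(L,s)$ be a $k$-point of $\cW^\Gamma_n$. Grouping the closed points
of $C$ by their coefficients, write $\Bs(s)=\sum\beta D_\beta$. As $k$ is perfect,
$D\in U(k)$, and $(L,s,D)$ is the unique lift of $(L,s)$ to $\cZ^\circ(k)$. So
$\rho_\Gamma$ is an equivalence on $k$-points. The formulas of Theorem
\ref{thm:main}(3) are those of Corollary \ref{cor:height}, since a closed point $x$
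has $[k(x):k]$ geometric points above it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If every $\rho_\Gamma$ is an isomorphism, take $\cM_n=\Wm_n$. This is so when
$p=0$. It is also so when $p$ exceeds the order of every stabilizer of $\cX$,
because $a_i<r_i$ and, on a nonempty stratum, $\mu_{r_i}$ embeds in such a
stabilizer.

Otherwise take the finite disjoint union $\cM_n=\bigsqcup\cH^\Gamma_d/S_\Gamma$,
which satisfies (2). By Theorem \ref{thm:precise} it has the same groupoid of
$k$-points as $\Wm_n$, and (3) holds. By \eqref{eq:H}, each piece is locally closed
in $\Wm_n\times Q$. So it is separated, cyclotomic and of finite type, and it is
Deligne--Mumford if $\cX$ is. For a cyclotomic stack, pushforward to the coarse
space is exact \cite[Thm.~3.2]{AOV}. Hence the coarse space of each piece is
locally closed in $W\times Q$, where $W$ is the coarse space of $\Wm_n$, and is
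therefore quasi-projective.
\end{proof}

The same reasoning applies to the locally closed substack
$\cH^\Gamma_d\subset\Wm_n\times\Conf_l(C)$. So $\cH^\Gamma_d$ is also separated and
of finite type, with quasi-projective coarse space.

\subsection{Small characteristic}
The following examples explain the two qualifications made in the introduction.

\begin{exmp}\label{ex:DM}
Suppose $\cX$ is not Deligne--Mumford, for instance $\cX=\cP(p)=\mathcal{B}\mu_p$.
A constant map to a geometric point with nonreduced stabilizer is a point of
$\cH^\varnothing_0$ with the same stabilizer. So no Deligne--Mumford stack $\cM_0$
contains $\cH^\varnothing_0$ as a stratum.
\end{exmp}

\begin{exmp}\label{ex:five}
Let $p=5$, $\cX=\cP(4,6)\cong\overline{\cM}_{1,1}$, and $C=\bP^1$ with coordinates
$X,Y$. Take $\Gamma=(5/6,1/6)$ and $n=1$, so that $S_\Gamma$ is trivial. Consider
the constant series $L=\cO(1)$, $s=(0,X^5Y)$ over $k[\epsilon]/(\epsilon^2)$, which
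is the surface $y^2=x^3+t^5$. Since $X^5=(X-\epsilon Y)^5$, it satisfies (a) and
(b) of Proposition \ref{prop:round} with $D_2=\{Y=0\}$ and with either
$D_1=\{X=0\}$ or $D_1=\{X=\epsilon Y\}$. These are two non-isomorphic families of
twisted maps with the same series. So $\cH^\Gamma_0\to\Wm_1$ is not a monomorphism.
\end{exmp}

\section{Enumerating elliptic curves over
\texorpdfstring{$\bF_q(t)$}{Fq(t)}}\label{sec:count}

In this section $k=\bF_q$ and $C=\bP^1$. We use only Lemma \ref{lem:lattice} and
Corollary \ref{cor:height}. Put $|\vec\lambda|=\sum\lambda_j$, and let
$N_{\vec\lambda}(m)$ be the weighted number of points of $\Pcv(K)$ of height at
most $m$.

\begin{lem}\label{lem:count}
For $m\ge1$ we have
\[
N_{\vec\lambda}(m)=\frac{q^{N+1}(1-q^{1-|\vec\lambda|})}{q-1}\,
q^{m|\vec\lambda|}+1 .
\]
\end{lem}

\begin{proof}
Nonzero series of degree $n\ge0$ are the nonzero vectors of
$\bigoplus_jH^0(\cO(n\lambda_j))$ modulo $\bF_q^\times$. Their weighted number is
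$c_n=(q^{n|\vec\lambda|+N+1}-1)/(q-1)$. Let $w_n$ be the weighted number of points
of height $n$. Effective divisors on $\bP^1$ have generating function
$1/((1-z)(1-qz))$, so Lemma \ref{lem:lattice} gives
\[
\frac{1}{1-z}\sum_n w_nz^n=(1-qz)\sum_n c_nz^n .
\]
Comparing coefficients of $z^m$ gives $N_{\vec\lambda}(m)=c_m-qc_{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Elliptic curves over $K$ form the subgroupoid of $\cP(4,6)(K)$ on which
$4a_4^3+27a_6^2\ne0$. The minimal series is the minimal Weierstrass equation. Its
discriminant is a nonzero section of $L^{12}$, so $q^{\deg\Delta}\le B$ means that
the height is at most $m$. The excluded points are $(-3v^2,2v^3)$ with
$v\in\cP(2)(K)$, and this parametrization preserves automorphisms and minimal
series. Hence
\[
\cN^w(B)=N_{(4,6)}(m)-N_{(2)}(m).
\]
The automorphism group of an elliptic curve over $K$ has order
$|\mu_6(\bF_q)|=2+4\eta_6$ if $a_4=0$, order $|\mu_4(\bF_q)|=2+2\eta_4$ if $a_6=0$,
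and order $2$ otherwise. The first two loci are $\cP(6)(K)$ and $\cP(4)(K)$, with
the same heights. Multiplying each weight by the order of the group, we get
\[
\cN(B)=2\,\cN^w(B)+4\eta_6N_{(6)}(m)+2\eta_4N_{(4)}(m).
\]
Now apply Lemma \ref{lem:count} with $q^m=B^{1/12}$.
\end{proof}

\end{document}
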